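# Flattening by finite helicity: an elementary proof of the H theorem for Beltrami operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion that cannot move particles along a given vector field may nevertheless erase gradients in that direction. The H theorem of Sato and Yoshida states that it does so when the field has finite helicity and no field charge. We derive this theorem from two identities of vector calculus. One is the decay of the $L^2$ norm. The other expresses the whole gradient through its component normal to the field. The proof uses integration by parts and the Sobolev embedding, and needs neither entropy, nor Frobenius' theorem, nor hypoellipticity. In three dimensions the gradient vanishes locally uniformly, together with all its derivatives. In arbitrary dimensions the corresponding limit holds in mean square, and an example shows that it can fail pointwise.

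## I. Introduction

Ordinary diffusion flattens a distribution because it acts in every direction. Under a topological constraint one direction is forbidden at each point, and a gradient along that direction drives no flux. If the constraint is integrable, such a gradient can last forever. If it is not, one expects the allowed displacements to combine and remove it.

Sato and Yoshida [1] turned this expectation into an H theorem for the Beltrami class of operators (Theorem III.1 and Sec. IX of [1]). The purpose of this work is to prove their theorem by elementary means.

We first review the existing arguments. The one in [1] computes the entropy production, concludes that it vanishes as $t\to\infty$, and excludes a residual gradient by non-integrability. This identifies the equilibrium, but takes for granted that the solution and its gradient converge. The same reasoning is extended to systems with friction in [2]. The stationary Dirichlet problem is treated in [3] through a Poincaré-like inequality, built from Darboux coordinates under the assumption that the field is tangent to the boundary. The convergence left open in [1] can be obtained from Hörmander's theorem [4] and a compactness argument. The main difficulty then lies in that theorem, whose proofs use fractional regularity estimates or pseudodifferential operators [4–6].

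The mechanism is most transparent in three dimensions, where a particle driven by white noise $\boldsymbol\Gamma$ moves with velocity
$$
\boldsymbol v=\boldsymbol w\times\boldsymbol\Gamma. \tag{1}
$$
The dissipation controls only $\boldsymbol w\times\nabla f$, where $f$ is the distribution. We will see that the helicity density times $\nabla f$ is an explicit linear expression in $\boldsymbol w\times\nabla f$ and its divergence. This formula replaces the integrability argument. Applied to the derivatives of $f$, it also replaces the regularity theory.

The techniques have precedents. Our estimate of the differentiated equation is of the kind used by Oleinik and Radkevich [6]. Writing the missing derivative as a commutator and integrating by parts goes back to the proofs of Hörmander's theorem [5,6], and is standard in Caccioppoli estimates on the Heisenberg group [7,8]. The formula for $\nabla\cdot(\boldsymbol w\times\nabla g)$ is also used in [3]. Our contribution is to reduce the H theorem to a single differential inequality by these means. No result of [1–8] is assumed.

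The two identities are derived in Sec. II, and the theorem is proved in Sec. III. Section IV deals with arbitrary dimensions.

## II. Constrained diffusion in three dimensions

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and outward normal $\boldsymbol n$, and let $\boldsymbol w$ be smooth on $\overline\Omega$. Put $\boldsymbol c=\nabla\times\boldsymbol w$. The *helicity density*, *field force* and *field charge* are
$$
h=\boldsymbol w\cdot\boldsymbol c,\qquad \boldsymbol b=\boldsymbol w\times\boldsymbol c,\qquad \mathfrak B=4\nabla\cdot\boldsymbol b .
$$
The Fokker–Planck equation of (1) and its boundary conditions are
$$
\partial_t f=\tfrac12\nabla\cdot\left[\boldsymbol w\times(\nabla\times f\boldsymbol w)\right]\quad\text{in }\Omega, \tag{2}
$$
$$
\boldsymbol b\cdot\boldsymbol n=0,\qquad \left[\boldsymbol w\times(\nabla f\times\boldsymbol w)\right]\cdot\boldsymbol n=0\quad\text{on }\partial\Omega. \tag{3}
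$$
As in [1], solutions are classical and have all the derivatives required: we take $f$ smooth on $\overline\Omega\times[0,\infty)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_K$ for that of $L^2(K)$, and we set
$$
X=(X_1,X_2,X_3)=\boldsymbol w\times\nabla .
$$

Suppose that $\mathfrak B=0$. The bracket in (2) equals $f\boldsymbol b-\boldsymbol w\times Xf$. Since $\boldsymbol b\cdot\nabla f=-\boldsymbol c\cdot Xf$ and $\nabla\cdot(\boldsymbol w\times\boldsymbol u)=\boldsymbol c\cdot\boldsymbol u-X\cdot\boldsymbol u$ for any $\boldsymbol u$, equation (2) becomes
$$
2\partial_t f=\sum_i X_i^2f-2\,\boldsymbol c\cdot Xf. \tag{4}
$$

The first identity follows on multiplying (2) by $2f$ and integrating by parts. The boundary term vanishes by (3), and so does the integral of $f\boldsymbol b\cdot\nabla f=\frac12\nabla\cdot(f^2\boldsymbol b)$. Hence
$$
\frac{d}{dt}\|f\|^2=-\|Xf\|^2,\qquad\text{so that}\qquad \int_0^\infty\|Xf\|^2\,dt<\infty. \tag{5}
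$$

The second identity holds for every smooth function $g$. We have $\nabla\cdot Xg=\boldsymbol c\cdot\nabla g$ and $\boldsymbol c\times Xg=(\boldsymbol c\cdot\nabla g)\,\boldsymbol w-h\nabla g$. Therefore
$$
h\,\nabla g=(\nabla\cdot Xg)\,\boldsymbol w-\boldsymbol c\times Xg. \tag{6}
$$

For an equilibrium state, which is what the argument of [1] describes, nothing more is needed: (5) gives $Xf=0$, and (6) gives $\nabla f=\boldsymbol 0$ wherever $h\ne0$. The next section shows that the same two identities force the convergence itself.

## III. Relaxation in three dimensions

**Theorem III.1.** *Let $f$ solve (2) and (3), with $\mathfrak B=0$ and $h\neq0$ in $\Omega$. Then*
$$
\lim_{t\to\infty}\nabla f=\boldsymbol 0\quad\text{in }\Omega .
$$
*The convergence is uniform on compact subsets of $\Omega$, and holds for all spatial derivatives of $\nabla f$ as well.*

*Proof.* Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and let $K$ be its support. On $K$, both $|h|$ and $|\boldsymbol w|$ are bounded away from zero. Constants $C$ may depend on $\boldsymbol w$, $\eta$ and the integer $k$ below, but not on $t$.

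*Step 1: the helicity estimate.* Take the scalar product of (6) with $\eta^2\nabla g/h$ and integrate by parts. With $\phi=\eta^2\,\boldsymbol w\cdot\nabla g/h$,
$$
\|\eta\nabla g\|^2=-\int_\Omega Xg\cdot\nabla\phi\,dV-\int_\Omega\frac{\eta^2}{h}\,(\boldsymbol c\times Xg)\cdot\nabla g\,dV .
$$
Because $Xg$ is perpendicular to $\boldsymbol w$, we have $|Xg\cdot\nabla\phi|\le|Xg|\,|X\phi|/|\boldsymbol w|$. The right side is therefore at most
$$
C\int_K|Xg|\left(\eta^2|X\nabla g|+\eta|\nabla g|\right)dV .
$$
By Young's inequality, for every $\epsilon>0$,
$$
\|\eta\nabla g\|^2\le\epsilon\,\|\eta^2X\nabla g\|^2+C_\epsilon\|Xg\|_K^2. \tag{7}
$$

*Step 2: the differentiated equation.* Let $G_k=(f,\nabla f,\dots,\nabla^kf)$. Fix $k\ge1$ and put $F=\nabla G_{k-1}$, so that $G_k=(f,F)$. Operators act on these lists entry by entry.

Let $P$ be a partial derivative of order between $1$ and $k$, and let $Q_i=[P,X_i]$. Then
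$$
PX_i^2=X_i^2P+2X_iQ_i+[Q_i,X_i].
$$
The operators $Q_i$, $[Q_i,X_i]$ and $[P,\boldsymbol c\cdot X]$ have order at most $k$ and annihilate constants. Applied to $f$, they give linear combinations of the entries of $F$ with smooth coefficients. Thus (4) yields
$$
\Big|\,2\partial_tF-\sum_iX_i^2F\,\Big|\le C\left(|XF|+|F|\right)\quad\text{on }K .
$$
Set $E=\|\eta^2F\|^2$, so that $\dot E=\int_\Omega\eta^4F\cdot2\partial_tF\,dV$. Integrating by parts once in each $X_i$ gives
$$
\dot E\le-\|\eta^2XF\|^2+C\int_\Omega\eta^3|F|\left(|XF|+|F|\right)dV\le-\tfrac12\|\eta^2XF\|^2+C\|\eta F\|^2 .
$$
Add the inequality $E\le\|\eta F\|^2$. Then bound $\|\eta F\|^2$ by applying (7) to the entries of $G_{k-1}$, with $\epsilon$ small. The result is
$$
\dot E+E+\tfrac14\|\eta^2XF\|^2\le C\,\|XG_{k-1}\|_K^2. \tag{8}
$$

*Step 3: induction.* Suppose that $\|XG_{k-1}\|_K^2$ is integrable over $0<t<\infty$ for every compact $K\subset\Omega$. For $k=1$ this follows from (5). Integrating (8) shows that $\|\eta^2XF\|^2$ is integrable too. Since $\eta$ can be taken equal to $1$ on any compact set, the supposition passes to $G_k=(f,F)$. It therefore holds for all $k$.

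Now (8) and dominated convergence give
$$
E(t)\le e^{-t}E(0)+C\int_0^te^{s-t}\,\|XG_{k-1}(s)\|_K^2\,ds\longrightarrow0 .
$$
Thus every derivative of $f$ of positive order tends to zero in $L^2_{\rm loc}(\Omega)$. On a ball in $\mathbb R^3$ the $H^2$ norm controls the supremum norm (the Sobolev embedding [9]), and the theorem follows. $\square$

The positivity of $f$, assumed in [1], played no role. The boundary entered only through (5). In particular, $h$ may vanish on $\partial\Omega$, and $\boldsymbol w$ may meet $\partial\Omega$ at any angle.

It is worth noting why the equation had to be used a second time, in Step 2. Non-integrability alone does not turn $\boldsymbol w\times\nabla f\to\boldsymbol 0$ into $\nabla f\to\boldsymbol 0$. Take the Beltrami field $\boldsymbol w=(\sin z,\cos z,0)$, for which $h=1$ and
$$
|Xg|^2=g_z^2+(g_x\cos z-g_y\sin z)^2 .
$$
Choose $\psi\in C_c^\infty(\mathbb R^3)$ with $\psi_y(\boldsymbol 0)=1$, and let $g_m=m^{-2}\psi(mx,m^2y,mz)$. Then $Xg_m=O(1/m)$ uniformly, while $\partial_yg_m(\boldsymbol 0)=1$ for every $m$.

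## IV. Beltrami operators in arbitrary dimensions

Let $\Omega$ now be a bounded domain with smooth boundary and outward normal $N$. Its coordinates are $x^1,\dots,x^n$, some of which may be periodic, and $dV=dx^1\cdots dx^n$. Let $\mathcal J^{ij}=-\mathcal J^{ji}$ be smooth on $\overline\Omega$. Summing over repeated indices, put
$$
X_k=\mathcal J^{kj}\partial_j,\qquad b^i=\mathcal J^{ik}\partial_j\mathcal J^{jk},\qquad\mathfrak B=4\,\partial_ib^i ,
$$
so that $Xf=\mathcal J(df)$. The diffusion equation is
$$
\partial_tf=-\partial_i(fZ^i),\qquad fZ^i=-\tfrac12\,\mathcal J^{ik}\partial_j\big(\mathcal J^{jk}f\big). \tag{9}
$$
The statement in Sec. IX of [1] does not specify a mode of convergence. It holds in the following form.

*Let $\mathfrak B=0$, and let $f$ be a smooth solution of (9), positive in $\Omega$, with $fZ\cdot N=\boldsymbol b\cdot N=0$ on $\partial\Omega$. Then $\mathcal J(df)\to0$ in $L^2(\Omega)$, and*
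$$
\lim_{t\to\infty}\mathcal J(d\log f)=0\quad\text{in }\Omega. \tag{10}
$$
*The limit (10) holds in $L^2(\Omega)$ if $f$ is initially positive on $\overline\Omega$. It holds in measure even if $f$ vanishes on the boundary.*

Positivity on $\overline\Omega$ is the natural case, since $Z$ contains $\nabla\log f$ and the boundary condition in [1] is imposed on $Z$ itself.

To prove the statement, multiply (9) by a function $g\in C^1(\overline\Omega)$ and integrate by parts:
$$
2\int_\Omega g\,\partial_tf\,dV=-\int_\Omega Xg\cdot Xf\,dV+\int_\Omega g\,\boldsymbol b\cdot\nabla f\,dV. \tag{11}
$$
For $g=\varphi'(f)$ with $\varphi\in C^2$, the last integrand is $\nabla\cdot(\varphi(f)\boldsymbol b)$, whose integral is zero. Hence
$$
\frac{d}{dt}\int_\Omega\varphi(f)\,dV=-\frac12\int_\Omega\varphi''(f)\,|Xf|^2\,dV. \tag{12}
$$
The choice $\varphi(s)=s\log s$ is the entropy law of [1]. The choice $\varphi(s)=s^2$ shows that $D=\|Xf\|^2$ is integrable in time.

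Next take $g=\partial_tf$ in (11). Since $\boldsymbol b\cdot\nabla f=-(\partial_j\mathcal J^{jk})X_kf$,
$$
\dot D=-4\|\partial_tf\|^2+2\int_\Omega\partial_tf\;\boldsymbol b\cdot\nabla f\,dV\le\tfrac14\|\boldsymbol b\cdot\nabla f\|^2\le CD .
$$
It follows that $D(t)\le e^C\int_{t-1}^tD(s)\,ds\to0$, which is the first claim.

To pass to $\log f$, use (12) with the convex function $\varphi(s)=\max(\delta-s,0)^3$, where $\delta>0$. This gives
$$
\operatorname{vol}\{f(t)<\delta/2\}\le8\operatorname{vol}\{f(0)<\delta\}\qquad\text{for all }t .
$$
Outside the set on the left, $|X\log f|\le2|Xf|/\delta$. If $f(0)$ is positive on $\overline\Omega$, that set is empty for small $\delta$, and (10) holds in $L^2$. In general its volume tends to zero with $\delta$, uniformly in $t$, and (10) holds in measure. This completes the proof.

*An operator without pointwise relaxation.* No helicity condition is imposed in (10), and the limit cannot in general be read pointwise. The following example is independent of the proofs above. Its mechanism resembles that of nonconstant leafwise harmonic functions on foliations [10].

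Use coordinates $(x,z,\theta,p,q)$, the last three $2\pi$-periodic, and let $\Omega=\{x^2+z^2<4\}$. Choose $\sigma\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
$$
Y=\sigma(z)\left[\sigma(x)\,\partial_x-2z\,\sigma'(x)\,\partial_z\right],\qquad \tau=\nabla\cdot Y,
$$
$$
U_1=\cos\theta\;Y-\tau\sin\theta\;\partial_\theta,\qquad U_2=\sin\theta\;Y+\tau\cos\theta\;\partial_\theta,
$$
$$
\mathcal J=U_1\wedge\partial_p+U_2\wedge\partial_q .
$$
Both $U_1$ and $U_2$ are divergence free, so $\boldsymbol b=\boldsymbol 0$ and $\mathfrak B=0$. The boundary conditions hold because $\mathcal J$ vanishes near $\partial\Omega$. For $f=f(x,z,t)$ we have $|\mathcal J(df)|=|Yf|$, and (9) reduces to
$$
2\partial_tf=(U_1^2+U_2^2)f=Y^2f+\tau\,Yf .
$$
This is the backward Kolmogorov equation of the planar Itô diffusion
$$
d\xi=Y\,dW+\tfrac12\left[(Y\cdot\nabla)Y+\tau Y\right]dt .
$$
The coefficients are smooth and compactly supported, so $f=\mathbb E\,[\,3+\xi^1_t\mid\xi_0=(x,z)\,]$ is a smooth solution [11]. It satisfies $f\ge1$ on $\overline\Omega$, since paths do not leave the disc.

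On the line $z=0$ we have $Y=\sigma(x)\partial_x$ and $\tau=-\sigma'(x)$, so the drift vanishes. A path starting on this line stays on it and is a martingale. Hence $f(x,0,t)=3+x$, and $|\mathcal J(d\log f)|=1/3$ at $x=z=0$ for all time.

## V. Conclusion

The two hypotheses of the three-dimensional H theorem have separate roles. Zero field charge makes the $L^2$ norm decrease, so that the normal gradient is square integrable in time. Finite helicity recovers the full gradient from the normal one through (6). Inequality (8) carries this information from each order of differentiation to the next, and thereby establishes convergence without assuming that an equilibrium is reached.

In arbitrary dimensions, zero field charge alone gives relaxation in mean square along the accessible directions. Pointwise relaxation requires an additional hypothesis, which in three dimensions is supplied by the helicity.
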